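\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
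\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title{Indecomposable summands of holomorphic differentials of arbitrary Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary finite group $G$ act faithfully on a smooth projective curve $X$ over an algebraically closed field $k$ of characteristic $p$, with $r$ wild branch points. We prove that the $kG$-module of holomorphic differentials of $X$ has at most $r(\#G)^2+1$ non-isomorphic non-projective indecomposable summands, however large the conductors are. With at most one exception, the vertex of each summand is an intersection of conjugates of a single higher ramification group. The summands at a ramified point are indexed by intervals of integers, and this leads to a Chevalley--Weil formula in the Green ring. No assumption is made on the representation type of $G$, on the ramification, or on the quotient curve.
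\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let a finite group $G$ act faithfully on a smooth projective irreducible curve $X$ over an algebraically closed field $k$. Hecke's problem \cite{Hecke} asks how the $kG$-module $\HH^0(X,\Omega_X)$ breaks up into indecomposable modules. If $\#G$ is invertible in $k$, the answer is the formula of Chevalley and Weil \cite{CW}.

Suppose that $k$ has characteristic $p>0$. The problem has been treated for tame and weakly ramified covers \cite{Kani,Nakajima,Kock}, for cyclic $p$-groups \cite{VM}, and for groups with cyclic Sylow $p$-subgroups \cite{BCK}. All other groups have infinitely many indecomposable modules, and much less is known about their covers. Bleher and Camacho \cite{BC} solved the problem for totally ramified Klein four covers of $\mathbb{P}^1_k$ when $p=2$. They found summands that have unbounded dimension and move in continuous families. Bleher and Bustos Gonzalez \cite{BB} extended this to the corresponding $A_4$-covers. Garnek \cite{G2} reduced the problem to Harbater--Katz--Gabber covers for a class of $p$-group covers. He also showed, for odd $p$, that infinitely many summands occur as $X$ varies whenever the Sylow $p$-subgroups are not cyclic, and he asked what can be said about the summands in general \cite[Question 1.1]{G3}.

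The program proposed in \cite{BB} has two steps. One first finds the module structure over a normal Sylow subgroup, and one then asks what else is needed to recover the action of the whole group. The solution of the second step for $A_4$ uses the classification of the indecomposable $kA_4$-modules. No such classification is available for groups of wild representation type, which for odd $p$ include all groups with non-cyclic Sylow $p$-subgroups.

We show that the summands obey strong constraints for every finite group. Write $G_{x,b}$ for the $b$th lower ramification group at $x\in X$. Our main result is the following; Theorem \ref{thm:main} and Corollary \ref{cor:main} contain the full statements.

\begin{theorem}
\label{thm:intro}
Let $G$ be any finite group acting faithfully on $X$, and let $r$ be the number of points of $X/G$ over which $X$ is wildly ramified. Then $\HH^0(X,\Omega_X)\cong E\oplus W$, where $E$ is zero or indecomposable and is constructed from the inertia groups alone, and the following hold.
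\begin{itemize}
\item[(i)] The non-projective indecomposable summands of $W$ fall into at most $r(\#G)^2$ isomorphism classes.
\item[(ii)] Every vertex of an indecomposable summand of $W$ is an intersection of $G$-conjugates of one group $G_{x,b}$ with $b\ge1$. If $G$ has a normal Sylow $p$-subgroup, every such vertex equals some $G_{x,b}$.
\item[(iii)] The isomorphism class of $\HH^0(X,\Omega_X)$ is given by the Chevalley--Weil formula \eqref{eq:CW}. Besides the genus of $X/G$ and the ramification data, the formula involves only the modules $U_{x,d}$, where $U_{x,d}$ is the indecomposable $kG_x$-summand of $\m_x^{-d}$ containing the constant function $1$. Each $U_{x,d}$ stays indecomposable over $G_{x,1}$, and it is determined by this restriction together with the vector $1$.
\end{itemize}
\end{theorem}

The bound in (i) does not involve the genus or the conductors. Statements (i) and (ii) also hold for all non-special Riemann--Roch spaces of $X$ taken together, and (i) has an analogue for rings of integers (Theorem \ref{thm:integers}). To our knowledge, (i) and (ii) are new already for $\Z/p\times\Z/p$ with $p$ odd. Finiteness of the set of summands for one fixed variety was studied by Bleher and Chinburg \cite{BCh}. A forerunner of (ii) is Miyata's description \cite{Miyata} of the first ramification group as the vertex of a $p$-adic ring of integers, viewed as a Galois module over the integers of the base field.

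Part (iii) completes the second step of the program of \cite{BB} for all groups: beyond the genus of $X/G$ and the ramification data, only the local modules over the wild inertia groups are needed. We do not give matrices for $U_{x,d}$ for an arbitrary local action, and we do not claim that the exponent $2$ in (i) is optimal.

The proofs use the fact that a fractional ideal of $k((t))$ carries a discrete valuation ring of equivariant endomorphisms, and that each eigenspace in its socle has rank one over this ring. We count summands with the functor $\Hom^\oplus$, which Symonds \cite{Symonds} studied as a module over the ring of invariants. Our types of elements are a special case of the hulls of the model theory of modules \cite{Prest}. The passage from local to global in \S\,\ref{ss:CW} uses quotients by normal basis lattices, as Garnek \cite{G2} does for $p$-groups, and a resolvent computation in the manner of Fr\"ohlich.

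In \S\,\ref{s:prelim} we collect facts on modules and local actions. In \S\,\ref{s:local} we describe the summands of fractional ideals, and in \S\,\ref{s:holom} we prove the main result. Examples are given in \S\,\ref{s:examples}. The appendix, \S\,\ref{s:appendix}, treats rings of integers.

\section{Preliminaries}
\label{s:prelim}

\begin{assume}
\label{ass:general}
The field $k$ is algebraically closed of characteristic $p>0$. The finite group $G$ acts faithfully on the smooth projective irreducible curve $X$ over $k$, with quotient map $\pi:X\to Y=X/G$. There are $r$ points of $Y$ over which $\pi$ is wildly ramified.
\end{assume}

By the \emph{ramification data} we mean the lower ramification groups of the points $x$, together with the characters of the stabilizers $G_x$ on the cotangent spaces.

\subsection{Pointed modules}
\label{ss:pointed}

Let $\Gamma$ be a finite group. Modules may have infinite dimension, but \emph{indecomposable} modules are always finite dimensional. We write $[V]$ for the class of a finite dimensional module in the Green ring tensored with $\mathbb{Q}$. This class determines $V$ up to isomorphism.

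\begin{remark}
\label{rem:standard}
We use the following standard facts; see \cite{Alperin,Benson}.
\begin{itemize}
\item[(a)] A $k\Gamma$-module is projective if and only if it is injective. It is then a direct sum of injective hulls of simple modules.
\item[(b)] An indecomposable module has a local endomorphism ring with residue field $k$. If it is a summand of a direct sum, it is a summand of one of the terms.
\item[(c)] A module $V$ is \emph{$H$-projective} if it is a summand of a module induced from $H\le\Gamma$. This is equivalent to $\mathrm{id}_V$ being a relative trace from $H$ (Higman's criterion). It is also equivalent to the splitting of every injection out of $V$ that splits over $H$.
\item[(d)] A \emph{vertex} of an indecomposable module $V$ is a minimal subgroup $Q$ for which $V$ is $Q$-projective. The vertices form one conjugacy class of $p$-subgroups. If $Q\le H\le\Gamma$, then $\Res_HV$ has an indecomposable summand with vertex $Q$.
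\item[(e)] If $\Gamma$ is a $p$-group, induction to $\Gamma$ preserves indecomposability and vertices (Green's theorem).
\item[(f)] Let $\Syz V$ be the kernel of a projective cover of $V$. If $V$ is indecomposable and not projective, then so is $\Syz V$, with the same vertices.
\end{itemize}
\end{remark}

\begin{definition}
\label{def:pointed}
A \emph{pointed $k\Gamma$-module} is a pair $(V,\xi)$, where $V$ is indecomposable and $\xi\ne0$ is an eigenvector of $\Gamma$ in $V$, say with character $\chi$. For a $k\Gamma$-module $M$, let $M^\chi$ be its $\chi$-eigenspace and define
\begin{align*}
\fa(M)&=\{f(\xi)\;:\;f\in\Hom_{k\Gamma}(V,M)\},\\
\fb(M)&=\{f(\xi)\;:\;f\in\Hom_{k\Gamma}(V,M)\text{ is not a split injection}\}.
\end{align*}
An element $v\in M$ has \emph{type} $(V,\xi)$ if $v=f(\xi)$ for a split injection $f:V\to M$.
\end{definition}

\begin{lemma}
\label{lem:pointed}
Let $(V,\xi)$ be a pointed $k\Gamma$-module.
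\begin{itemize}
\item[(a)] The sets $\fb(M)\subseteq\fa(M)$ are subspaces of $M^\chi$. They are preserved by homomorphisms, so the functor $T=\fa/\fb$ commutes with direct sums.
\item[(b)] A homomorphism $f:V\to M$ is a split injection if and only if $f(\xi)\notin\fb(M)$.
\item[(c)] If $M$ is a direct sum of indecomposable modules, then $\dim_kT(M)$ is the multiplicity of $V$ in $M$.
\item[(d)] An element has at most one type, up to isomorphism of pointed modules.
\item[(e)] If $M$ is projective, then $\fa(M)=M^\chi$. If $V$ is projective, then $\fb(M)=0$ for all $M$.
\end{itemize}
\end{lemma}

\begin{proof}
A map $f$ fails to be a split injection exactly when $sf$ lies in the radical of $\End_{k\Gamma}(V)$ for all $s:M\to V$. This gives (a).

An endomorphism of $V$ fixing $\xi$ is not nilpotent, so it is an automorphism. If $sf=\mathrm{id}_V$ and $f'(\xi)=f(\xi)$, then $sf'$ fixes $\xi$, and hence $f'$ splits. This gives (b). It follows that $T(V)$ is one-dimensional, spanned by $\xi$. Since $T$ vanishes on the other indecomposable modules, we get (c). If $v$ has types $(V,\xi)$ and $(V',\xi')$, there are maps in both directions exchanging $\xi$ and $\xi'$. Their composites are automorphisms, which gives (d).

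Finally, if $M$ is injective, every homomorphism $k\xi\to M$ extends to $V$. If $V$ is injective, its socle is $k\xi$, so every map that does not kill $\xi$ is a split injection.
\end{proof}

\subsection{Local actions}
\label{ss:localactions}

\begin{nota}
\label{not:local}
Let $L=k((t))$, with valuation $\ord$, and let $\m^a=t^ak[[t]]$ for $a\in\Z$. Let $I$ be a finite group of $k$-automorphisms of $k[[t]]$, with lower ramification groups $I_i$. Put
$$P=I_1,\qquad q=\#P,\qquad e=[I:P].$$
Then $I$ is the semidirect product of $P$ with a cyclic group of order $e$ prime to $p$. Let $\theta$ be the character of $I$ on $\m/\m^2$, and let $\psi=\theta^q$. The simple $kI$-modules are the characters $\psi^j$ for $j\in\Z/e$. Choose a uniformizer $u$ of $L^P$ with $g(u)=\psi(g)u$ for all $g\in I$. The valuation ring of $L^I$ is then $A=k[[u^e]]$. For $H\le I$ define
$$w(H)=\sum_{i\ge1}\bigl(\#(H\cap I_i)-1\bigr),\qquad\text{and put}\quad w=w(P).$$
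\end{nota}

\begin{lemma}
\label{lem:trace}
Let $Q\le D\le P$. The largest value of $\ord(\beta)$ for $\beta\in L^Q$ with $\Tr_Q^D(\beta)=1$ is $w(Q)-w(D)$.
\end{lemma}

\begin{proof}
We use \cite[III \S3--4 and IV \S1]{Serre}. The different of $L/L^H$ has exponent $w(H)+\#H-1$. Hence the different of $L^Q/L^D$ has exponent
$$\varepsilon=\frac{w(D)-w(Q)}{\#Q}+[D:Q]-1.$$
The trace maps the $a$th power of the maximal ideal of $L^Q$ onto the $\lfloor(a+\varepsilon)/[D:Q]\rfloor$th power of that of $L^D$. This image contains $1$ if and only if $a\cdot\#Q\le w(Q)-w(D)$.
\end{proof}

\begin{lemma}
\label{lem:free}
Choose $\alpha\in L$ with $\Tr_1^P(\alpha)=1+u+\cdots+u^{e-1}$. For $c\in\Z$, the module $N_c=u^{ec}A[I]\alpha$ is free of rank one over $A[I]$, and $N_c^P=u^{ec}k[[u]]$. For given $n$ and all large $c$, it has finite codimension in $\m^{-n}$, and
$$\m^{-n}\cong N_c\oplus(\m^{-n}/N_c)\quad\text{as $kI$-modules.}$$
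In particular, $\m^{-n}$ is a direct sum of indecomposable modules, of which only finitely many are not projective.
\end{lemma}

\begin{proof}
If the annihilator of $\alpha$ in $L^I[I]$ were non-zero, it would contain a non-zero $P$-fixed element. Then a non-zero element of $L^I[I/P]$ would kill $1+u+\cdots+u^{e-1}$. This is impossible, because that sum generates a normal basis of $L^P/L^I$. So $N_c$ is free and spans $L$, and $N_c^P=\Tr_1^P(N_c)=u^{ec}k[[u]]$. As $N_c$ is a free $kI$-module, it is injective and splits off.
\end{proof}

\section{Indecomposable summands of fractional ideals}
\label{s:local}

We use Notation \ref{not:local}. Everything proved for $I$ applies equally to its subgroups.

\subsection{The summand containing the constants}

An eigenvector of $I$ in $L$ is fixed by $P$, so it is the product of a power of $u$ and a unit of $A$. Thus each eigenspace of $\m^{-n}$ is a free $A$-module of rank one, and its non-zero $A$-submodules have the form $u^jA$.

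\begin{lemma}
\label{lem:type}
Every eigenvector $v$ of $I$ in $\m^{-n}$ has a type.
\end{lemma}

\begin{proof}
Write $\m^{-n}=\bigoplus V_i$ with $V_i$ indecomposable, and $v=\sum v_i$. All $v_i$ lie in the same eigenspace as $v$. If $v_i$ has the least valuation among them, then $v=av_i$ with $a\in A$. Let $f:V_i\to\m^{-n}$ be multiplication by $a$. The composite of $f$ with the projection onto $V_i$ fixes $v_i$, so it is an automorphism. Hence $v$ has type $(V_i,v_i)$.
\end{proof}

\begin{definition}
\label{def:Ud}
For $d\ge0$, let $(U_d,1)$ be the type of $1\in\m^{-d}$. Thus $U_d$ is an indecomposable $kI$-summand of $\m^{-d}$ that contains $1$, and it is unique up to isomorphism. Define
$$h_d=\frac{[U_d]}{\dim_kU_d^P}\quad\text{for }d\ge0,\qquad h_d=0\quad\text{for }d<0.$$
For a pointed $kI$-module $(V,\xi)$ with $\xi\in V^I$, define
$$J(V,\xi)=\{d\ge0\;:\;(U_d,1)\cong(V,\xi)\}.$$
\end{definition}

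Multiplication by $u^j$ is an isomorphism $\psi^j\otimes\m^{-n-qj}\to\m^{-n}$. Therefore
\begin{equation}
\label{eq:typeuj}
u^j\in\m^{-n}\ \text{ has type }\ \psi^j\otimes(U_{n+qj},1).
\end{equation}
Every indecomposable summand of $\m^{-n}$ contains an eigenvector, and the units of $A$ act by automorphisms. So every such summand is isomorphic to some $\psi^j\otimes U_{n+qj}$.

\begin{theorem}
\label{thm:local}
Let $n\in\Z$.
\begin{itemize}
\item[(i)] The module $\Res_PU_d$ is indecomposable. If $(V,\xi)$ is a pointed $kI$-module with $\xi\in V^I$ that is isomorphic to $(U_d,1)$ over $P$, then it is isomorphic to $(U_d,1)$ over $I$.
\item[(ii)] The module $U_d$ is projective if and only if $d\ge w$. It is then the injective hull of $k$.
\item[(iii)] Each set $J(V,\xi)$ is an interval of integers, possibly empty. If $V$ is not projective, the multiplicity of $\psi^i\otimes V$ in $\m^{-n}$ is
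$$\#\{d\in J(V,\xi)\;:\;d\equiv n+qi\bmod \#I\}.$$
\item[(iv)] For all large $c$, we have $[\m^{-n}/N_c]=\sum_{j<ec}\psi^jh_{n+qj}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $(V,1)$ be the type of $1$ in $\Res_P\m^{-d}$. For $g\in I$, the subspace $gV$ is another indecomposable $kP$-summand containing $1$. So $V$ is isomorphic to all its $I$-conjugates, by Lemma \ref{lem:pointed}(d). The projection onto $U_d$ fixes $1$, so $V$ is a summand of $\Res_PU_d$ by Lemma \ref{lem:pointed}(b). Since $U_d$ is $P$-projective, it is a summand of $\Ind_P^IV'$ for some indecomposable $V'$. Restricting to $P$ shows that $V'$ is conjugate to $V$, and hence $V'\cong V$.

Let $\rho$ generate a complement of $P$ in $I$. Choose $\varphi\in\mathrm{GL}(V)$ with $\varphi g\varphi^{-1}=\rho g\rho^{-1}$ on $V$ for all $g\in P$. Then $\varphi^e\in\End_{kP}(V)$, and after scaling $\varphi$ we may assume that $\varphi^e$ is unipotent. Take $a$ large with $p^a\equiv1\bmod e$. Letting $\rho$ act as $\varphi^{p^a}$ extends $V$ to a $kI$-module $\widetilde V$. Thus $\Ind_P^IV\cong\bigoplus_{i\in\Z/e}\psi^i\otimes\widetilde V$, and so $\Res_PU_d\cong V$.

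For the second statement, average a pointed $kP$-isomorphism over $I/P$. The result is $kI$-linear and still sends $\xi$ to $1$, so it is an isomorphism.

(ii) If $U_d$ is projective, then $1\in\Tr_1^P(\m^{-d})$. Conversely, an element of trace $1$ generates a free $kP$-summand of rank one containing $1$. Now apply (i) and Lemma \ref{lem:trace}.

(iii) The spaces $\fa(\m^{-d})$ and $\fb(\m^{-d})$ attached to $(V,\xi)$ increase with $d$. Hence $J(V,\xi)=[\gamma,\gamma')$, where
\begin{equation}
\label{eq:gamma}
\gamma=\inf\{d:1\in\fa(\m^{-d})\},\qquad\gamma'=\inf\{d:1\in\fb(\m^{-d})\}.
\end{equation}
Put $M=\m^{-n}$. For any pointed module, $\fa(M)$ and $\fb(M)$ are $A$-submodules of an eigenspace, because $A$ acts by $kI$-endomorphisms. If the pointed module is not projective, then $T(M)$ is finite dimensional. Its dimension is therefore the number of $j$ for which $u^j$ lies in $\fa(M)$ but not in $\fb(M)$, that is, for which $u^j$ has the given type. Apply this to $\psi^i\otimes(V,\xi)$ and use \eqref{eq:typeuj}.

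(iv) Let $V$ be an indecomposable summand of $M$, and let $\mu$ be its multiplicity in $M/N_c$. We claim that for each eigenvector $\xi\in V^\chi$ there are exactly $\mu$ integers $j<ec$ such that $u^j$ has type $(V,\xi)$. If $V$ is not projective, this follows from the previous paragraph, since $u^j$ has projective type for $j\ge ec$. If $V$ is projective, Lemma \ref{lem:pointed}(e) gives $\mu=\dim_k\fa(M)/N_c^\chi$, and the claim follows from $N_c^P=u^{ec}k[[u]]$.

It remains to see that there are exactly $\dim_kV^P$ isomorphism classes of pointed modules with underlying module $V$. Of any two elements of $V^\chi\subseteq M^\chi$, one is an $A$-multiple of the other. Composing with the projection onto $V$, we see that one is the image of the other under an endomorphism of $V$. So $V^\chi$ is a uniserial $\End_{kI}(V)$-module, and its composition factors are one-dimensional. Two non-zero vectors are related by an automorphism of $V$ exactly when they generate the same submodule. This gives $\dim_kV^\chi$ classes for each $\chi$, and $\dim_kV^P$ classes in total.

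By \eqref{eq:typeuj}, there are thus $\mu\dim_kV^P$ integers $j<ec$ with $\psi^j\otimes U_{n+qj}\cong V$. Hence $[V]$ has coefficient $\mu$ on both sides.
\end{proof}

The next result says that the tame part of $I$ contributes nothing but the character $\psi$.

\begin{corollary}
\label{cor:tame}
Let $n\in\Z$.
\begin{itemize}
\item[(i)] The non-projective part of the $kP$-module $\m^{-n}$ determines the $kI$-modules $U_d$ for all $d\equiv n\bmod q$.
\item[(ii)] Let $V$ be a non-projective indecomposable $kP$-module of multiplicity $\mu\ge1$ in $\m^{-n}$. Then $V$ extends to a $kI$-module $\widetilde V$ such that, in a decomposition of $\m^{-n}$ over $kI$, the summands restricting to $V$ add up to
$$\widetilde V\oplus(\psi\otimes\widetilde V)\oplus\cdots\oplus(\psi^{\mu-1}\otimes\widetilde V).$$
\end{itemize}
\end{corollary}

\begin{proof}
(i) Write $M=\m^{-n}$ and $M^P=u^{j_0}k[[u]]$. Let $(V,\xi)$ be a non-projective pointed $kP$-module. Then $u^j$ has this type over $P$ if and only if
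$$\dim_kM^P/\fa(M)\ \le\ j-j_0\ <\ \dim_kM^P/\fb(M).$$
Projective summands of $M$ do not affect these two numbers, by Lemma \ref{lem:pointed}(c) and (e). The remaining $u^j$ have projective type. Now use Theorem \ref{thm:local}(i).

(ii) Fix $0\ne\xi\in V^P$. The $j$ for which $u^j$ has type $(V,\xi)$ over $P$ are $\mu$ consecutive integers, starting at $j_1$ say. For these $j$, the pointed $kI$-modules $(U_{n+qj},1)$ are all isomorphic to a single $(U,1)$, by Theorem \ref{thm:local}(i). Every extension of $V$ to $I$ is a summand of $\Ind_P^IV$, so it is some $\psi^i\otimes U$. By Theorem \ref{thm:local}(iii), the multiplicity of $\psi^i\otimes U$ is the number of our $j$ with $j\equiv i\bmod e$.

These $e$ modules are pairwise non-isomorphic. Indeed, an isomorphism $\psi^i\otimes U\to U$ is a $kP$-automorphism $f$ of $U$ with $gfg^{-1}=\psi^i(g)f$ for all $g\in I$. Since $f$ has only one eigenvalue, this forces $\psi^i=1$. So we may take $\widetilde V=\psi^{j_1}\otimes U$.
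\end{proof}

\subsection{Induced summands}

For a pointed module over a subgroup $Q\le P$, we form $J(V,\xi)$ using $Q$ in place of $I$. This interval is non-empty if and only if $V$ is a $kQ$-summand of some fractional ideal. Induction shortens it by an amount that depends only on the ramification groups.

\begin{proposition}
\label{prop:induce}
Let $Q\le D\le P$, and let $(V,\xi)$ be a pointed $kQ$-module. Put $\widetilde V=\Ind_Q^DV$ and $\widetilde\xi=\sum_{g\in D/Q}g\otimes\xi$. Then $J(\widetilde V,\widetilde\xi)$ is obtained from $J(V,\xi)$ by deleting its first $w(D)-w(Q)$ elements. It is empty if $J(V,\xi)$ has no more elements than that.
\end{proposition}

\begin{proof}
The module $\widetilde V$ is indecomposable by Green's theorem. The statement is transitive in towers, so we may assume that $[D:Q]=p$, and then $Q$ is normal in $D$. If $J(V,\xi)$ is empty, neither $V$ nor $\widetilde V$ is a summand of a fractional ideal. So let $J(V,\xi)=[\gamma,\gamma')$ be non-empty, with $\gamma,\gamma'$ as in \eqref{eq:gamma}. Let $\fa$, $\fb$ and $T$ refer to $(V,\xi)$.

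Since $D$ preserves $\m^{-\gamma}$ and fixes $1$, all $D$-conjugates of $(V,\xi)$ are isomorphic. Hence $D/Q$ acts on $T(M)$ for every $kD$-module $M$. The classes of the $g\otimes\xi$ form a basis of $T(\widetilde V)$. So $T(\widetilde V)\cong k[D/Q]$, with socle spanned by the class of $\widetilde\xi$.

Let $M=\m^{-d}$, and let $f:\widetilde V\to M$ be $kD$-linear. We claim that $f$ is a split injection if and only if $f(\widetilde\xi)\notin\fb(M)$. This condition says that $T(f)$ is injective, so it is necessary. Suppose that it holds, and decompose $M$ over $kQ$. We can project onto $p$ of the summands isomorphic to $V$ so that the composite $\Res_Q\widetilde V\to M\to V^{\oplus p}$ becomes bijective under $T$. The functor $T$ identifies $\End_{kQ}(V^{\oplus p})$ modulo its radical with the ring of $p\times p$ matrices over $k$. So the composite is an isomorphism. Thus $f$ splits over $Q$, and hence over $D$ by Remark \ref{rem:standard}(c). This proves the claim.

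Multiplying by elements of $L^Q$ shows that $\fa(M)=\{v\in L^Q:\ord(v)\ge\gamma-d\}$. By Frobenius reciprocity, the possible values $f(\widetilde\xi)$ are the elements of $\Tr_Q^D(\fa(M))$. By Lemma \ref{lem:trace}, these include $1$ if and only if $d\ge\gamma+w(D)-w(Q)$. Finally, $1\notin\fb(M)$ if and only if $d<\gamma'$.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $1\ne Q\le P$, and let $b$ be the largest integer with $Q\le I_b$.
\begin{itemize}
\item[(i)] If $(V,\xi)$ is a pointed $kQ$-module with vertex $Q$, then $\#J(V,\xi)\le(1-1/p)\,b\cdot\#Q$.
\item[(ii)] If $Q<D\le I_b$, then no indecomposable $kD$-summand of a fractional ideal has vertex $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose a subgroup $Q'$ of index $p$ in $Q$ containing $Q\cap I_{b+1}$. Then
$$\delta:=w(Q)-w(Q')=(1-1/p)\,b\cdot\#Q.$$
By Lemma \ref{lem:trace}, there is $\beta\in L^{Q'}$ with $\ord(\beta)=-\delta$ and $\Tr_{Q'}^Q(\beta)=1$. Suppose that $d$ and $d+\delta$ both lie in $J(V,\xi)$. Take $f:V\to\m^{-d}$ with $f(\xi)=1$. As a map into $\m^{-d-\delta}$, it has a retraction $s$, by Lemma \ref{lem:pointed}(b). Then $s\circ\beta\circ f$ is a $kQ'$-endomorphism of $V$ with relative trace $sf=\mathrm{id}_V$. So $V$ is $Q'$-projective, which is a contradiction. Since $J(V,\xi)$ is an interval, it has at most $\delta$ elements.

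(ii) By Green's theorem, such a summand is $\Ind_Q^DV$ for some $V$ with vertex $Q$. But
$$w(D)-w(Q)\ge b\,(\#D-\#Q)\ge b\cdot\#Q.$$
So its interval is empty, by (i) and Proposition \ref{prop:induce}.
\end{proof}

\subsection{The number of isomorphism classes}

\begin{proposition}
\label{prop:count}
Let $G$ be a group of order $g$. Let $M$ be a $k[[\tau]][G]$-module that is finite and free over $k[[\tau]]$, with $M[1/\tau]\cong k((\tau))[G]$. Then the non-projective indecomposable $kG$-summands of $M$ fall into at most $g^2-g$ isomorphism classes.
\end{proposition}

\begin{proof}
The module $M$ contains a free $k[[\tau]][G]$-module of finite codimension. So, over $kG$, it is the direct sum of a finite dimensional module and a free one. Let $V_1,\dots,V_\nu$ represent the classes in question. Make each $V_i$ a summand of multiplicity $\mu_i\ge1$ in a fixed decomposition, and let $T_i$ be the quotient of $\Hom_{kG}(V_i,M)$ by the maps that are not split injections. Then $\dim_kT_i=\mu_i$.

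Put $Z=\End_k(M)$ and $\Lambda=Z^G=\End_{kG}(M)$. These are $k[[\tau]]$-modules by composition on the left. The map
$$\partial:Z\to Z,\qquad\partial(\varphi)=\tau\varphi-\varphi\tau,$$
is $k[[\tau]][G]$-linear. We bound the number of generators of $\Lambda/\partial\Lambda$ over $k[[\tau]]$ from both sides.

The ring homomorphism $\Lambda\to\prod_i\End_k(T_i)$ is surjective, as one sees by letting scalar matrices act on the summands $V_i^{\oplus\mu_i}$. So $\Lambda/\partial\Lambda$ maps onto
$$\bigoplus_{i=1}^\nu\End_k(T_i)\big/\bigl[\tau,\End_k(T_i)\bigr].$$
The commutator with $\tau$ kills the identity, so it is not surjective on the finite dimensional space $\End_k(T_i)$. Hence all $\nu$ terms are non-zero. Since $k[[\tau]]$ is local, $\Lambda/\partial\Lambda$ needs at least $\nu$ generators.

Next, $\partial$ is surjective on $Z$. Indeed, choose $\ell\in Z$ with $\ell\tau=\mathrm{id}_M$. For $\eta\in Z$, the series $\varphi=-\sum_{i\ge0}\tau^i\eta\,\ell^{i+1}$ converges pointwise, and $\partial(\varphi)=\eta$. A map commuting with $\tau$ is $\tau$-adically continuous, so the kernel of $\partial$ is $Z_0=\End_{k[[\tau]]}(M)$. Taking $G$-invariants gives an injection
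$$\Lambda/\partial\Lambda\hookrightarrow\HH^1(G,Z_0).$$
The module $Z_0$ is free of rank $g^2$, and $Z_0^G$ has rank $g$. The module $\HH^1(G,Z_0)$ is finitely generated, and it is torsion because $Z_0[1/\tau]$ is free over $k((\tau))[G]$. So its minimal number of generators is the dimension of the kernel of $\tau$ on it. By the long exact sequence for multiplication by $\tau$, this dimension is
$$\dim_k(Z_0/\tau Z_0)^G-\dim_kZ_0^G/\tau Z_0^G\ \le\ g^2-g.$$
Over a discrete valuation ring, a submodule needs no more generators than the module containing it. Therefore $\nu\le g^2-g$.
\end{proof}

\section{Holomorphic differentials of arbitrary Galois covers}
\label{s:holom}

Assumption \ref{ass:general} is in force in this section.

\begin{nota}
\label{not:global}
For $x\in X$, apply Notation \ref{not:local} and Definition \ref{def:Ud} to the action of $I=G_x$ on $\widehat{\cO}_{X,x}$. We mark the resulting objects by a subscript $x$ where needed. In a sum over points $y\in Y$, the letter $x$ denotes one chosen point above $y$. For $n\in\Z$ and large $c$, define
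$$\lambda_x(n)=\sum_{j<ec}\psi^jh_{n+qj}-\sum_{j=0}^{e-1}\Bigl(c+\frac je\Bigr)\psi^jh_w.$$
By Theorem \ref{thm:local}(ii), this does not depend on $c$. Since $[kI]=\sum_{j=0}^{e-1}\psi^jh_w$, we have $\lambda_x(n+\#I)=\lambda_x(n)+[kI]$. If $x$ is unramified, then $\lambda_x(n)=n[k]$.
\end{nota}

\subsection{Riemann--Roch spaces}
\label{ss:CW}

\begin{proposition}
\label{prop:RR}
Let $D=\sum n_xx$ be a $G$-invariant divisor with $\HH^1(X,\cO_X(D))=0$. Then
$$[\HH^0(X,\cO_X(D))]=(1-g(Y))[kG]+\sum_{y\in Y}\Ind_{G_x}^G\lambda_x(n_x).$$
Every indecomposable summand of $\HH^0(X,\cO_X(D))$ is a summand of some $\Ind_{G_x}^G\m_x^{-n_x}$.
\end{proposition}

\begin{proof}
Let $B\subset Y$ be a finite non-empty set containing the branch points and the image of the support of $D$. Put $Y^\circ=Y-B$ and $X^\circ=\pi^{-1}(Y^\circ)$. The cover $X^\circ\to Y^\circ$ is an \'etale cover of affine curves, so $\cO(X^\circ)$ has an element of trace $1$. By Higman's criterion, $\cO(X^\circ)$ is a projective $kG$-module.

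Choose $c$ large, so that in particular $N_{x,c}\subseteq\m_x\cap\m_x^{-n_x}$ for all $y\in B$. Identify $\bigoplus_{x'\in\pi^{-1}(y)}L_{x'}$ with $\Ind_{G_x}^GL_x$, and consider the maps
$$\cO(X^\circ)\xrightarrow{\ \iota\ }\bigoplus_{y\in B}\Ind_{G_x}^G(L_x/N_{x,c})\longrightarrow\bigoplus_{y\in B}\Ind_{G_x}^G(L_x/\m_x^{-n_x}).$$
The map $\iota$ is injective, because a function in its kernel is regular on $X$ and has a zero. Its source and target are projective. So it splits, and its cokernel $C$ is projective. The composite map is surjective with kernel $\HH^0(X,\cO_X(D))$. The snake lemma gives a short exact sequence ending in $C$, and hence
\begin{equation}
\label{eq:split}
\HH^0(X,\cO_X(D))\oplus C\cong\bigoplus_{y\in B}\Ind_{G_x}^G(\m_x^{-n_x}/N_{x,c}).
\end{equation}
Together with Lemma \ref{lem:free}, this proves the last statement.

The projective module $C$ is determined by the numbers $\dim_k\Hom_{kG}(S,C)$ for the simple modules $S$. Let $\cE$ be the vector bundle on $Y$ that has sections $\Hom_{kG}(S,\cO(X^\circ))$ over $Y^\circ$ and completed stalk $\Hom_{kG_x}(S,N_{x,c})$ at $y\in B$. Applying $\Hom_{kG}(S,-)$ to $\iota$ gives
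$$\HH^0(Y,\cE)=0\quad\text{and}\quad\HH^1(Y,\cE)=\Hom_{kG}(S,C).$$
By \'etale descent, $\pi^*\cE$ is identified with $S^*\otimes_k\cO_X$ over $X^\circ$. We compute the order of the determinant of this identification at $x$.

Put $\beta=u^{ec}\alpha$, and let $\varrho$ be the representation of $I=G_x$ on $S^*$. As $\varphi$ runs through a basis of $S^*$, the elements $\sum_{g\in I}\varrho(g)\varphi\otimes g(\beta)$ form an $A$-basis of the completed stalk. So the determinant is $\det\bigl(\sum_{g\in I}g(\beta)\varrho(g)\bigr)$. Put $\varrho$ in triangular form. Each composition factor $\psi^j$ of $\Res_IS$, with $0\le j<e$, contributes the diagonal entry
$$\sum_{g\in I}\psi^{-j}(g)\,g(\beta)=e\,u^{ec+j},$$
which has order $\#I\cdot(c+j/e)$. Sum over the $[G:I]$ points above each $y$ and divide by $\#G$. This gives $-\deg\cE$, and the Riemann--Roch theorem yields
$$\dim_k\Hom_{kG}(S,C)=(g(Y)-1)\dim_kS+\sum_{y\in B}\sum_{j=0}^{e-1}\Bigl(c+\frac je\Bigr)[\Res_{G_x}S:\psi^j].$$
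Now $\dim_k\Hom_{kG}(S,kG)=\dim_kS$. Since $\psi^j\otimes U_w$ is the injective hull of $\psi^j$, we also have
$$\dim_k\Hom_{kG}\bigl(S,\Ind_{G_x}^G(\psi^j\otimes U_w)\bigr)=[\Res_{G_x}S:\psi^j].$$
Hence
$$[C]=(g(Y)-1)[kG]+\sum_{y\in B}\Ind_{G_x}^G\sum_{j=0}^{e-1}\Bigl(c+\frac je\Bigr)\psi^jh_w.$$
The formula now follows from \eqref{eq:split} and Theorem \ref{thm:local}(iv).
\end{proof}

\begin{theorem}
\label{thm:RR}
Let $\mathcal{S}$ be the set of isomorphism classes of non-projective indecomposable summands of the modules $\Ind_{G_x}^G\m_x^{-n}$, for all $x\in X$ and $n\in\Z$. By Proposition $\ref{prop:RR}$, it contains the non-projective indecomposable summands of the Riemann--Roch spaces of all non-special $G$-invariant divisors.
\begin{itemize}
\item[(i)] We have $\#\mathcal{S}\le r\bigl((\#G)^2-\#G\bigr)$.
\item[(ii)] If $Q$ is a vertex of a module in $\mathcal{S}$, there are $x\in X$ and $b\ge1$ with
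$$Q=\bigcap_{g\in N_G(Q)}g\,G_{x,b}\,g^{-1}.$$
\item[(iii)] If $G$ has a normal Sylow $p$-subgroup, every such $Q$ equals $G_{x,b}$ for some $x\in X$ and $b\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $x$ is at most tamely ramified, then $\m_x^{-n}$ is projective. Let $x$ be wildly ramified, and use Notation \ref{not:local} at $x$. Embed $L^P=k((u))$ into $k((\tau))$ by $u=\tau^q$, and put
$$M=\bigoplus_{a=0}^{q-1}\m^{-a}\otimes\tau^a\ \subset\ L\otimes_{k((u))}k((\tau)).$$
This is stable under $\tau$, because $\m^{-a}\subset\m^{-a-1}$ and $u\,\m^{1-q}\subset\m^0$. It is finite over $k[[\tau]]$, and $M[1/\tau]\cong k((\tau))[P]$ by the normal basis theorem.

Every $\m^{-n}$ is $kP$-isomorphic to one of the $q$ summands of $M$. Moreover, $\Ind_I^G\m^{-n}$ is a summand of $\Ind_P^G\m^{-n}$, since $p\nmid e$. So all classes in $\mathcal{S}$ that come from the orbit of $x$ occur in $\Ind_P^GM$. Apply Proposition \ref{prop:count} to this module, and sum over the $r$ orbits.

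(ii) Let $U$ be a summand of $\bigoplus_{x\in\pi^{-1}(y)}\m_x^{-n}$ with vertex $Q\ne1$, and put $N=N_G(Q)$. The module $\Res_NU$ has an indecomposable summand $U'$ with vertex $Q$. It is a summand of $\bigoplus_{x'\in Nx}\m_{x'}^{-n}$ for one $N$-orbit $Nx$. This module is induced from $N\cap G_x$, and $Q$ is normal in $N$, so $Q\le G_x$. Let $b\ge1$ be maximal with $Q\le G_{x,b}$. Conjugation by $N$ shows that $b$ has the same property at every $x'\in Nx$.

Suppose that the $p$-group $\bigcap_{x'\in Nx}G_{x',b}$ is larger than $Q$. Then it has a subgroup $D$ containing $Q$ with index $p$, and $D\le N$. The module $\Res_DU'$ has an indecomposable summand with vertex $Q$. Since $D$ fixes every $x'\in Nx$, this is a $kD$-summand of one of the $\m_{x'}^{-n}$. That contradicts Lemma \ref{lem:short}(ii).

(iii) Let $\Gamma$ be the normal Sylow $p$-subgroup. A module $U$ in $\mathcal{S}$ is a summand of $\Ind_P^GV$, where $P=G_{x,1}$ for some $x$ and $V$ is a non-projective indecomposable $kP$-summand of some $\m_x^{-n}$. The ramification groups are normal in $P$. So (ii), applied to the action of $P$ and the orbit $\{x\}$, shows that $V$ has vertex $G_{x,b}$ for some $b$. By Green's theorem, $\Ind_P^\Gamma V$ is indecomposable with the same vertex. The module $\Res_\Gamma U$ is a sum of conjugates of $\Ind_P^\Gamma V$, and one of its summands has vertex $Q$. Hence $Q=G_{gx,b}$ for some $g\in G$.
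\end{proof}

\subsection{The main result}

\begin{nota}
\label{not:Delta}
Let $B\subset Y$ be a finite non-empty set containing the branch points, and put $R=\pi^{-1}(B)$. Let $\Delta$ be the kernel of the augmentation $\epsilon:k[R]\to k$, and let $F\to\Delta$ be a projective cover. Choose a decomposition $k[R]=W_0\oplus W_1$ with $\epsilon(W_0)=0$ and $\dim_kW_1$ minimal. Put $\Delta_1=\Delta\cap W_1$, so that $\Delta=W_0\oplus\Delta_1$, and define $E=\Syz\Delta_1$.
\end{nota}

The module $W_1$ is a relative projective cover of $k$, and the next lemma is a standard property of such covers (cf.\ \cite{Thevenaz}). We include its short proof.

\begin{lemma}
\label{lem:E}
The module $\Delta_1$, and hence $E$, is zero or indecomposable.
\end{lemma}

\begin{proof}
By minimality and Fitting's lemma, an endomorphism $f$ of $W_1$ with $\epsilon f=\epsilon$ is an automorphism. For $x\in R$, the $W_1$-component of $x$ is fixed by $G_x$ and has augmentation $1$. So the inclusion $\Delta_1\subset W_1$ splits over $G_x$. By Frobenius reciprocity, every homomorphism $\Delta_1\to k[R]$ therefore extends to $W_1$.

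In particular, an idempotent endomorphism $\eta$ of $\Delta_1$ extends to an endomorphism $f$ of $W_1$, and $\epsilon f=a\epsilon$ for some $a\in k$. Replacing $(\eta,f)$ by $(1-\eta,1-f)$ if necessary, we may assume that $a\ne0$. Then $f$ is an automorphism, and so $\eta=1$.
\end{proof}

\begin{theorem}
\label{thm:main}
Under Assumption $\ref{ass:general}$, and with Notations $\ref{not:global}$ and $\ref{not:Delta}$, we have
\begin{equation}
\label{eq:CW}
\begin{split}
[\HH^0(X,\Omega_X)]={}&(g(Y)-1)[kG]+[\Syz\Delta]-[F]\\
&+\sum_{y\in B}\Ind_{G_x}^G\Biggl(\,\sum_{j=1}^{e_x}\frac{j}{e_x}\,\psi_x^{-j}h_{x,w_x}+\sum_{j=1}^{\lfloor w_x/q_x\rfloor}\psi_x^{-j}h_{x,\,w_x-q_xj}\Biggr).
\end{split}
\end{equation}
Moreover, $\HH^0(X,\Omega_X)\cong E\oplus W$, where the non-projective indecomposable summands of $W$ fall into at most $r(\#G)^2$ isomorphism classes, and their vertices satisfy {\rm(ii)} and {\rm(iii)} of Theorem $\ref{thm:RR}$.
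\end{theorem}

\begin{proof}
Choose a non-zero rational differential $\omega$ on $Y$. Multiplication by $\pi^*\omega$ identifies $\cO_X(D)$ equivariantly with $\Omega_X(R)$, where $D=\operatorname{div}(\pi^*\omega)+R$. This divisor is non-special. Write $\operatorname{div}(\omega)+B=\sum a_yy$. The different at $x$ has exponent $w_x+\#G_x-1$, so $D$ has coefficient $a_y\cdot\#G_x+w_x$ at $x$. As $\sum a_y=2g(Y)-2+\#B$, Proposition \ref{prop:RR} gives
$$[\HH^0(X,\Omega_X(R))]=(g(Y)-1)[kG]+\sum_{y\in B}\Ind_{G_x}^G\bigl([kG_x]+\lambda_x(w_x)\bigr).$$
By Theorem \ref{thm:local}(ii), we have
$$[kG_x]+\lambda_x(w)=\sum_{j=0}^{e-1}\Bigl(1-\frac je\Bigr)\psi^jh_w+\sum_{j<0}\psi^jh_{w+qj},$$
and this is the expression in large parentheses in \eqref{eq:CW}.

The residues at the points of $R$ give an exact sequence
$$0\to\HH^0(X,\Omega_X)\to\HH^0(X,\Omega_X(R))\to\Delta\to0.$$
The residue map extends to $\Omega_X(X-R)$. This module is projective, because $\cO(X-R)$ has an element of trace $1$. Hence the residue map factors through $F\to\Delta$. So both projections from the fiber product of $\HH^0(X,\Omega_X(R))$ and $F$ over $\Delta$ split, and
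$$\HH^0(X,\Omega_X)\oplus F\cong\HH^0(X,\Omega_X(R))\oplus\Syz W_0\oplus E.$$
This proves \eqref{eq:CW}, and it shows that $E$ is a summand of $\HH^0(X,\Omega_X)$.

Let $W$ be a complement of $E$. Its non-projective indecomposable summands lie in $\mathcal{S}$ or have the form $\Syz V$ for a non-projective indecomposable summand $V$ of $k[R]$. Such $V$ come from the $r$ wild orbits, so there are at most $r\cdot\#G$ of them. With Theorem \ref{thm:RR}(i), this gives the bound. Since $\m_x^0=k\oplus\m_x$, each such $V$ lies in $\mathcal{S}$, and $\Syz V$ has the same vertices as $V$. This gives the statement on vertices.
\end{proof}

If $p\nmid\#G$, then $w_x=0$ and $F=\Delta$, and \eqref{eq:CW} is the classical formula. If $G$ is a $p$-group, all modules $\Ind_{G_x}^GU_{x,d}$ are indecomposable, so the local terms of \eqref{eq:CW} are already fully decomposed.

Recall that in a Harbater--Katz--Gabber $G$-cover, $G=G_x$ for a point $x$, the quotient of $X$ by $P=G_{x,1}$ is $\mathbb{P}^1_k$, and $X\to X/P$ is unramified outside $x$.

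\begin{corollary}
\label{cor:main}
The $kG$-module $\HH^0(X,\Omega_X)$ is determined by $g(Y)$, the ramification data, and the non-projective parts of the $kG_{x,1}$-modules $\m_x^{-w_x}$. For a Harbater--Katz--Gabber $G$-cover,
\begin{equation}
\label{eq:HKG}
[\HH^0(X,\Omega_X)]=\sum_{j=1}^{\lfloor w/q\rfloor}\psi^{-j}h_{w-qj},
\end{equation}
and this module is determined by its restriction to $P$ and the ramification data.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:CW} and Corollary \ref{cor:tame}(i).

For a Harbater--Katz--Gabber cover, apply \eqref{eq:CW} to $P$ with $R=\{x\}$. The projective terms cancel, so $\HH^0(X,\Omega_X)$ has no projective summand. Now apply \eqref{eq:CW} to $G$, with $x\in R$. The module $\Delta\cong k[R-\{x\}]$ is projective, so the non-projective terms give \eqref{eq:HKG}. By Theorem \ref{thm:local}(iv), this is the non-projective part of $\m^{-w}$, and Corollary \ref{cor:tame}(i) applies again.
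\end{proof}

Theorem \ref{thm:intro} follows from Theorems \ref{thm:main} and \ref{thm:local}(i) and Lemma \ref{lem:E}. Note that a projective summand has trivial vertex, which equals $G_{x,b}$ for large $b$.

\section{Examples}
\label{s:examples}

\subsection{Example 1}
\label{ss:ex1}

Let $P$ be a subgroup of order $q$ of the additive group of $k$. Suppose that $L$ contains an element $z$ with $\ord(z)=-m<0$ and $p\nmid m$, on which $a\in P$ acts by $z\mapsto z+a$. Every local action of order $p$ has this form, with $m$ equal to its ramification break.

For $1\le i\le q$, let $V_i$ be the space of polynomials in $z$ of degree less than $i$. Then $V_i^P=k$, so $V_i$ is indecomposable. The monomials $u^jz^i$ with $0\le i<q$ take each valuation exactly once. Hence $\m^{-d}$ is a product over $j$ of modules of the form $u^jV_i$. The factor with $j=0$ gives
$$U_d\cong V_{1+\lfloor d/m\rfloor}\qquad\text{for }0\le d\le w=(q-1)m.$$
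For the curve $\prod_{a\in P}(z-a)=s^m$, formula \eqref{eq:HKG} becomes
$$\HH^0(X,\Omega_X)\cong\bigoplus_{j=1}^{\lfloor w/q\rfloor}V_{q-\lceil qj/m\rceil}.$$
When $q=p^2$, this is the decomposition found in \cite{G3}. If $m>q$, all of $V_1,\dots,V_{q-1}$ occur. So any bound in Theorem \ref{thm:intro}(i) must grow at least linearly with $\#G$.

\subsection{Example 2}
\label{ss:ex2}

Let $I=P$ be any $p$-group, and let $Q=I_b$. For $0\le d<b$, the group $Q$ acts trivially on $\m^{-d}/\m$, so $k$ is a $kQ$-summand of $\m^{-d}$. Proposition \ref{prop:induce} gives
$$U_d\cong k[P/Q]\qquad\text{for }w-w(Q)\le d<b.$$
Thus every ramification group that follows a large enough gap in the filtration does occur as a vertex.

Now let $Q\le P$ be a subgroup of order $p$ with break $b$, and let $V_i$ be the indecomposable $kQ$-module of dimension $i<p$. By Example 1, its interval is $[(i-1)b,\,ib)$. By Proposition \ref{prop:induce}, the multiplicity of $\Ind_Q^PV_i$ in $\m^{-n}$ is
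$$\#\{d\equiv n\bmod q\;:\;w-(p-i)b\le d<ib\}.$$
So for every $p$-group, the local summands with a vertex of order $p$ are given explicitly by the ramification groups.

\subsection{Example 3}
\label{ss:ex3}

Let $p=2$, and let $X$ be a Harbater--Katz--Gabber $A_4$-cover. Then $q=4$ and $e=3$. There is a single positive break $m$, and $w=3m$. By Corollary \ref{cor:tame}(ii), every indecomposable summand over the Klein four group extends to $A_4$. Moreover, its copies in $\HH^0(X,\Omega_X)$ are twisted by consecutive powers of $\psi$.

This explains two features of the computation in \cite{BB}. The parameter $\lambda$ of the even-dimensional summands at a totally ramified point is a primitive cube root of unity, because only then are these summands stable under $A_4$. And each multiplicity is obtained by counting a residue class modulo $3$ in an interval. By Corollary \ref{cor:tame}, stability and this counting rule hold for every inertia group in every characteristic.

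\section{Appendix: Rings of integers}
\label{s:appendix}

Elder \cite{Elder} showed that infinitely many indecomposable lattices occur in the ideals of biquadratic extensions of number fields. The argument of Proposition \ref{prop:count} shows that a single ring of integers involves only a bounded number of indecomposable $p$-adic lattices, whatever the degree of the base field.

\begin{theorem}
\label{thm:integers}
Let $K'/K$ be a Galois extension of number fields with group $G$. Suppose that $r$ primes of $K$ above $p$ are wildly ramified in $K'$. Then the non-projective indecomposable $\Z_pG$-summands of $\Z_p\otimes\cO_{K'}$ fall into at most $r(\#G)^2$ isomorphism classes.
\end{theorem}

\begin{proof}
The module is the direct sum of the modules $M=A\otimes_{\cO_K}\cO_{K'}$, where $A$ runs through the completions of $\cO_K$ at the primes above $p$. The tamely ramified terms are projective by Noether's theorem. So it suffices to show that each $M$ has at most $g^2$ classes of indecomposable summands, where $g=\#G$.

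Write $A=\Z_p[\tau]$, as we may by \cite[III \S6]{Serre}. Put $Z=\End_{\Z_p}(M)$, $\Lambda=Z^G$ and $\partial(\varphi)=\tau\varphi-\varphi\tau$. The quotient of $\Lambda$ by its radical is a product of finite simple rings, one for each class of indecomposable summands. On each factor, $\partial$ kills $1$ and so is not surjective. Hence the number of classes is at most the number of generators of the $A$-module $\Lambda/\partial\Lambda$.

There is an exact sequence
$$0\to(\partial Z)^G/\partial\Lambda\to\Lambda/\partial\Lambda\to(Z/\partial Z)^G.$$
The first term embeds in $\HH^1(G,\End_A(M))$. This module needs at most $g^2-g$ generators, by the count in Proposition \ref{prop:count} applied to a uniformizer of $A$. On the other side,
$$Z/\partial Z\cong M\otimes_A\Hom_{\Z_p}(M,\Z_p)$$
is free of rank $g^2$ over $A$. It becomes a free module over the group algebra after inverting $p$, so its invariants are free of rank $g$. Thus $\Lambda/\partial\Lambda$ needs at most $g^2$ generators.
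\end{proof}

\end{document}
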